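\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{conj}{Conjecture}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\stp}[2]{\medskip\noindent{\bf #1.} {\it #2}}

\title{On Character Degrees of Bounded Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgs conjectured that an invariant irreducible character $\theta$ of a normal subgroup $N$ of a finite group $G$ is fully ramified if no degree occurs twice above $\theta$. We prove a quantitative form of this statement for all finite groups and all multiplicities. If no degree occurs more than $m$ times above $\theta$, then some $\chi$ above $\theta$ has $\chi(1)^2\geq\theta(1)^2|G:N|/f(m)$, the ratios of the degrees involve only primes up to $f(m)$, and $G/N$ has a solvable normal subgroup of index at most $f(m)$.
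\end{abstract}

\maketitle

\section{Introduction}

Let $(G,N,\theta)$ be a character triple, so that $G$ is a finite group, $N\unlhd G$, and $\theta\in\Irr(N)$ is $G$-invariant. We say that the triple {\it has property $(D_m)$} if at most $m$ members of $\Irr(G|\theta)$ have any given degree. The {\it weight} of $\chi\in\Irr(G|\theta)$ is
$$
w(\chi)=\frac{\chi(1)^2}{\theta(1)^2\,|G:N|}.
$$
The weights add up to $1$, and $\theta$ is fully ramified exactly when one of them equals $1$. Higgs \cite{higgs} made the following conjecture, in the language of projective characters.

\begin{conj}
If $(G,N,\theta)$ has property $(D_1)$, then $\theta$ is fully ramified.
\end{conj}

He proved it when $G/N$ is supersolvable or of odd order, and Loukaki \cite{lou} gave other proofs of these cases. Berkovich, Isaacs and Kazarin \cite{bik} settled the case where $N$ is a $p$-group and $G$ is solvable. Larger multiplicities have been studied for $N=1$. There Moret\'o \cite{mor} and Craven \cite{cra}, building on the work of Jaikin-Zapirain \cite{jai} on $p$-groups, showed that $(D_m)$ bounds $|G|$ in terms of $m$.

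Over a normal subgroup, even $(D_1)$ bounds neither $|G:N|$ nor its prime divisors, as the extraspecial groups show. We prove that $(D_m)$ bounds instead the extent to which $\theta$ fails to be fully ramified. No hypothesis on $G$ is needed.

\begin{thmA}
There is a function $f$ such that every character triple $(G,N,\theta)$ with property $(D_m)$ satisfies the following.\\
(1) The weight of every $\chi\in\Irr(G|\theta)$ is a product of fractions $i/j$ with $1\leq i\leq j\leq f(m)$.\\
(2) Some $\chi\in\Irr(G|\theta)$ has $\chi(1)^2\geq\theta(1)^2|G:N|/f(m)$.\\
(3) $G/N$ has a solvable normal subgroup of index at most $f(m)$.
\end{thmA}

By (1), if $p>f(m)$ is a prime, then all the degrees above $\theta$ have the same $p$-part, and $\theta$ is fully ramified in the Sylow $p$-subgroups of $G/N$ (see Lemma \ref{sylow}). Part (3) is an analogue of the theorem of Howlett and Isaacs \cite{hi} that $G/N$ is solvable when $\theta$ is fully ramified. Higgs's conjecture says that (2) holds with $f(1)=1$. Our estimates are asymptotic and do not give this exact value.

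Behind (1) lies the following dichotomy for chief factors.

\begin{thm}\label{chief}
The function $f$ can be chosen so that, if $(G,N,\theta)$ has property $(D_m)$ and $M/N$ is a chief factor of $G$, then either $G$ is transitive on $\Irr(M|\theta)$ or $|M:N|\leq f(m)$.
\end{thm}

K\"ulshammer \cite{kul} bounded the defect groups of a $p$-block of a $p$-solvable group in terms of the number of its irreducible characters. A recent preprint of Fan \cite{fan} does this for all finite groups, and includes a lower bound for the number of characters of a coprime affine group above a central character. For $p$-solvable groups we can replace the number of characters by the largest multiplicity of a degree.

\begin{thm}\label{blocks}
Let $B$ be a $p$-block of a $p$-solvable group. If at most $m$ members of $\Irr(B)$ have any given degree, then the order of a defect group of $B$ is bounded in terms of $m$ alone.
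\end{thm}

The plan is to show that all the weights of all the triples with $(D_m)$ lie in one set of rational numbers with finite sum. Section 2 contains the Clifford theory. Sections 3 and 4 exclude large primes from the denominators of the weights. For this we need a version of Craven's theorem for spin characters, which we prove by a different method. Section 5 limits the remaining values, and Section 6 completes the proofs. We use the classification of finite simple groups.

\section{Projective characters over a minimal normal subgroup}

A {\it pair} $(G,\alpha)$ consists of a finite group and a class $\alpha\in H^2(G,\mathbb C^\times)$. Fix a finite central extension $\hat G$ of $G$ and a faithful linear character of its kernel that affords $\alpha$. For $H\leq G$, we write $\Irr(H,\alpha)$ for the set of irreducible characters of the preimage of $H$ above this linear character. By Theorem 11.28 in \cite{is}, it is enough to prove our results for pairs, where $w(\chi)=\chi(1)^2/|G|$. Let $m(G,\alpha)$ be the largest multiplicity of a degree in $\Irr(G,\alpha)$.

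Let $M\unlhd G$ and $\phi\in\Irr(M,\alpha)$, with stabilizer $G_\phi$. Clifford theory gives a pair $(G_\phi/M,\alpha_\phi)$, which we call the {\it child} at $\phi$. On $G_\phi$, the class $\alpha$ and the inflation of $\alpha_\phi$ differ by a class of order dividing $\phi(1)$. There is a bijection $\chi\mapsto\chi'$ from the characters above $\phi$ to the characters of the child, and
\begin{equation}\label{weight}
w(\chi)=w_G(\phi)\,w(\chi'),\qquad\text{where } w_G(\phi)=\frac{|G:G_\phi|\,\phi(1)^2}{|M|}.
\end{equation}
So children inherit $(D_m)$. The numbers $w_G(\phi)$, one for each $G$-orbit, add up to $1$. Recall also that $\chi(1)/\phi(1)$ divides $|G:M|$.

We write $\tau(n)$ for the number of divisors of $n$. We use the standard estimates $\tau(n)=n^{o(1)}$ and $\tau(n!)=\exp O(n/\log n)$, and the fact that $n$ has $O(\log n/\log\log n)$ prime divisors.

\begin{lemma}\label{sub}
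Let $R\leq L\leq G$ with $R\unlhd G$. Above any $k$ members of $\Irr(L,\alpha)$ of equal degree there are at least $k/(|G:L|\,\tau(|G:R|)^2)$ members of $\Irr(G,\alpha)$ of equal degree.
\end{lemma}

\begin{proof}
If $\chi$ lies above one of the given characters $\eta$, then $\chi(1)\leq|G:L|\eta(1)$. So $\chi$ lies above at most $|G:L|$ of them. As $\chi$ and $\eta$ have a common constituent on $R$, the ratio $\chi(1)/\eta(1)$ is a quotient of two divisors of $|G:R|$.
\end{proof}

An element $g\in G$ is {\it $\alpha$-regular} if its lifts centralize the preimage of $C_G(g)$. The number of $\alpha$-regular classes is $|\Irr(G,\alpha)|$.

\begin{lemma}\label{reg}
Let $S$ be a simple factor of a nonabelian minimal normal subgroup of $G$, and let $p\geq5$ be a prime dividing $|S|$. Then some $p$-element $g\neq1$ of $S$ is $\alpha$-regular in $G$.
\end{lemma}

\begin{proof}
Let $\tilde S$ be the universal cover of $S$. It suffices to find a noncentral $p$-element $x\in\tilde S$ that no automorphism sends to $xz$ with $1\neq z\in Z(\tilde S)$. If $p\nmid|Z(\tilde S)|$, any nontrivial $p$-element will do. Otherwise $\tilde S$ is $\SL_n(q)$ or $\operatorname{SU}_n(q)$ with $p\mid n$, and we take $x=\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$ with $\omega$ of order $p$. The eigenvalue $1$ has multiplicity $n-2\geq3$ for every automorphic image of $x$, and at most $1$ for $xz$.
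\end{proof}

We need two consequences of the known minimal degrees of simple groups (see \S5.3 in \cite{kl}). Suppose that the nonabelian simple group $S$ has a nontrivial projective representation of degree $d$ in characteristic $p$.

\smallskip
(S1) If $S=\Alt(n)$ with $n\geq9$, then $d\geq n-2$.

(S2) If $S$ is neither as in (S1) nor of Lie type in characteristic $p$, then $|\Aut S|\leq\exp O(\log^2d)$.
\smallskip

The next lemma combines a familiar description of modules with nonzero first cohomology (compare \cite{as}) with the use of subgroups of prime power index, as in \cite{hi}.

\begin{lemma}\label{types}
Let $M$ be a minimal normal subgroup of $G$. Put $\Omega=\Irr(M,\alpha)$, $C=C_G(M)$ and $X=G/C$. Then $M$ has one of the following types.

(T) $M$ is abelian and $G$ is transitive on $\Omega$. For $\phi\in\Omega$, the groups $G$ and $G_\phi/M$ have the same nonabelian composition factors, with multiplicities, except possibly for factors $\PSL_3(2)$ when $M$ is a $2$-group.

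(L) $M$ is abelian and $\Omega$ has a $G$-invariant linear member. Thus $\alpha$ is inflated from $G/M$, and $\Omega$ may be identified with the irreducible $X$-module $U=\Irr(M)$.

(P) $C$ acts trivially on $\Omega$, and $X$ has a minimal normal subgroup $S_1\times\dots\times S_r$ with $S_i\cong S$ nonabelian simple. Let $Y$ be the group induced on the $r$ factors, and let $A\leq\Aut S_1$ be induced by $N_X(S_1)$. Then $X\leq A\wr Y$ has the product action on $\Omega=\Omega_1\times\dots\times\Omega_r$, and $A$ is intransitive on $\Omega_1$. If $M$ is nonabelian, then $\Omega_i=\Irr(S_i,\alpha)$. If $M$ is abelian, then the members of $\Omega$ are linear, $\Omega_1$ is an affine space over a faithful irreducible $A$-module, and $S_1$ fixes no point of $\Omega_1$.
\end{lemma}

\begin{proof}
Let $M$ be nonabelian. The preimages of its simple factors commute with each other and with the preimage of $C$. So only the intransitivity in (P) needs proof. Some prime $p\geq5$ divides $|S|$. Hence Lemma \ref{reg} gives a nonzero $A$-invariant $\alpha$-class function on $S_1$ that vanishes at $1$. If $A$ were transitive, every invariant $\alpha$-class function would be a multiple of the regular $\alpha$-character.

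Now let $M$ be a $p$-group. Commutators in $\hat G$ define an invariant alternating form on $M$. If it is nondegenerate, then $|\Omega|=1$ and (T) holds. Otherwise it is trivial, and $\Omega$ is an affine space over $U=\Irr(M)$. The group $C$ acts by translations, and these form a submodule of $U$. If this submodule is $U$, then $G=CG_\phi$ and $C/C_\phi$ is abelian, so (T) holds. Thus we may assume that $C$ acts trivially and that $X$ has no fixed point.

A nontrivial normal subgroup of $X$ fixes no nonzero vector of $U$. So it fixes no point of $\Omega$, for such a point would be unique and hence fixed by $X$. Since $O_p(X)=1$ and $p'$-groups have fixed points, a minimal normal subgroup $E=S_1\times\dots\times S_r$ of $X$ is nonabelian, and $H^1(E,U)\neq0$. By Clifford's theorem and the K\"unneth formula, each irreducible $E$-summand of $U$ is nontrivial for exactly one $S_i$. Hence $U=\bigoplus U_i$, where $U_i=[U,S_i]$ is irreducible for $N_X(S_i)$. Accordingly $\Omega=\prod\Omega_i$. The group $S_i$ fixes no point of $\Omega_i$ and acts trivially on the other factors. The K\"unneth formula for $S_1\times C_X(S_1)$ shows that $C_X(S_1)$ is trivial on $U_1$. It therefore acts on $\Omega_1$ by translations commuting with $S_1$, that is, trivially.

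This gives (P), unless $A$ is transitive on $\Omega_1$. In that case $S$ has $p^b$ orbits of length $p^a>1$, where $p^b$ divides $|A:S|$, and $A$ is an irreducible subgroup of $\operatorname{GL}_{a+b}(p)$. By Guralnick's theorem \cite{gur}, $(S,p^a)$ is one of
\begin{gather*}
(\Alt(n),n),\quad(\PSL_n(q),(q^n-1)/(q-1)),\quad(\PSL_2(11),11),\\
(M_{11},11),\quad(M_{23},23),\quad(\operatorname{PSp}_4(3),27).
\end{gather*}
The minimal degrees in \cite{kl} leave only $\Alt(8)$ and $\PSL_2(7)\cong\PSL_3(2)$, with $p^a=8$. Neither $\Sym(8)$ nor $\operatorname{PGL}_2(7)$ is an irreducible subgroup of $\operatorname{GL}_4(2)$. So $b=0$ and $S=\PSL_3(2)$. Then $E$ is transitive on $\Omega$ with solvable point stabilizers, and (T) holds.
\end{proof}

Let $P$ be a Sylow $p$-subgroup of $G$, and let $\delta_p(G,\alpha)$ be the largest weight of the pair $(P,\alpha)$. We call $(G,\alpha)$ {\it $p$-nondegenerate} if $\delta_p(G,\alpha)=1$, that is, if $|\Irr(P,\alpha)|=1$.

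\begin{lemma}\label{sylow}
(a) A pair is $p$-nondegenerate if and only if none of its weights has denominator divisible by $p$.\\
(b) In type (T), the pair and its child have the same $\delta_p$, for every $p$.\\
(c) If $(G,\alpha)$ is $p$-nondegenerate and $p\geq5$, then $G$ is $p$-solvable.
\end{lemma}

\begin{proof}
(a) If $\Irr(P,\alpha)=\{\eta\}$, then $\eta(1)^2=|P|$ and $\eta(1)$ divides every degree. If instead $\eta(1)^2<|P|$, then some constituent $\chi$ of $\eta^G$ has $\chi(1)_p\leq\eta(1)$.

(b) If $p\nmid|M|$, we may take $P\leq G_\phi$, and $\alpha$ and $\alpha_\phi$ agree on $P$. If $M$ is a $p$-group, then $P$ is transitive on $\Omega$ and $P_\phi$ is a Sylow subgroup of $G_\phi$. Now apply \eqref{weight} to $P$.

(c) We may assume that $\alpha$ has $p$-power order. Use induction, and let $M$ be minimal normal. If $p\nmid|M|$, then $\alpha$ is inflated from $G/M$. If $M$ is a $p$-group, then $P$ is transitive on $\Omega$, and we use (b) and Lemma \ref{types}. In the remaining case Lemma \ref{reg} gives $|\Irr(P,\alpha)|>1$.
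\end{proof}

Finally we recall the structure of primitive linear groups.

\begin{lemma}\label{prim}
Let $A$ be an irreducible primitive linear group on a finite $\F_p$-space $W$, and let $Z$ be a maximal abelian normal subgroup. Then $Z$ spans a field $\F_q$, with $q=p^a$. If $d=\dim_{\F_q}W$, then $|A:Z|$ divides $ae\prod_i|\Aut S_i|$, where $e\leq\exp O(\log^2d)$. Here the $S_i$ are nonabelian composition factors of $A$, and they have nontrivial projective representations in characteristic $p$ of degrees $d_i$ with $\prod d_i\leq d$. If $d=1$, then $A\leq\Gamma\mathrm L_1(q)$.
\end{lemma}

\begin{proof}
Normal subgroups act homogeneously. So $Z$ spans a field, and the index of $A_0=C_A(Z)$ divides $a$. The generalized Fitting subgroup $E$ of $A_0$ has $C_{A_0}(E)=Z$, and $F(A_0)$ has class at most $2$. An absolutely irreducible constituent of $W_E$ is faithful and is a tensor product. Hence $E/Z$ is the direct product of an abelian group of order at most $d^2$ and at most $\log_2d$ groups $S_i$ as stated. Finally, $|A_0:Z|$ divides $|\operatorname{Hom}(E/Z,Z)|\,|\Aut(E/Z)|$.
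\end{proof}

\section{Pairs with a nonabelian minimal normal subgroup}

For a strict partition $\lambda$ of $n$, put
$$
g_\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
$$
The residues in the next proof are a shifted version of Kerov's transition probabilities \cite{ker}.

\begin{lemma}\label{spin}
Let $k\geq2$. For every large $n$ there are $k$ strict partitions of $n$ with the same number of parts and the same value of $g_\lambda$.
\end{lemma}

\begin{proof}
A {\it shape} is a set $E=(0,x_1)\cup(x_2,x_3)\cup\dots\cup(x_{2j},x_{2j+1})$ with $0<x_1<\dots<x_{2j+1}$. For a right endpoint $x$, let $R_E(x)$ be the residue at $z=x^2$ of
$$
\prod_{i\text{ even}}(z-x_i^2)\Big/\prod_{i\text{ odd}}(z-x_i^2).
$$
These residues do not change when $E$ is rescaled. If the $x_i$ are odd integers, then $\lambda=\{i\geq1:2i\in E\}$ is a strict partition of
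$$
n(E)=(x_1^2-x_2^2+\dots+x_{2j+1}^2-1)/8.
$$
Let $x=2c+1\geq3$ be a right endpoint. Raising the part $c$ to $c+1$ gives a strict partition, and multiplies $g_\lambda$ by
$$
\frac{n(E)+1}{c+1}\prod_{i\in\lambda,\ i\neq c}\frac{x^2-(2i-1)^2}{x^2-(2i+1)^2}=\frac{n(E)+1}{2}\,R_E(x),
$$
because the product telescopes. So for every large $n$ we want a shape with odd integer endpoints, with $n(E)=n$, and with $k$ equal residues at right endpoints greater than $1$.

To {\it insert} an interval $(v,v')$ with sign $+1$ or $-1$ means, respectively, to add it to $E$ or to delete its closure from $E$. We require $[v,v']$ to lie outside the closure of $E$ in the first case, and inside $E$ in the second. An insertion multiplies $R_E(x)$ by $((v^2-x^2)/(v'^2-x^2))^{\pm1}$. Call a rational number {\it odd} if its numerator and denominator are odd. Put $\xi_i=2i+1$ and $\Xi=\{\pm\xi_1,\dots,\pm\xi_k\}$.

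\stp{Step 1}{Two identities.}
Define
$$
[y;\kappa_1,\dots,\kappa_N]=\prod_{J\subseteq\{1,\dots,N\}}\Big(y+\sum_{i\in J}\kappa_i\Big)^{(-1)^{|J|}}.
$$
We claim that, for each $N\geq1$, the polynomial $1+t$ is a product of brackets $[1;t,\kappa_2,\dots,\kappa_N]^{\pm1}$, where $\kappa_i\in\mathbb Z[t]$ and the numbers $\kappa_2(0),\dots,\kappa_N(0)$ are positive with distinct subset sums. For $N=1$ we have $1+t=[1;t]^{-1}$. Let $\beta=[1;\kappa]$ be such a bracket, with $\kappa=(\kappa_1,\dots,\kappa_N)$ and $\kappa_1=t$. For a positive integer $K$, scaling and telescoping give
$$
\beta=[K;K\kappa]=\prod_{0\leq j_1,\dots,j_N<K}\Big[K+\sum j_i\kappa_i;\kappa\Big].
$$
Hence $\beta^{K^N-1}$ is the product of the brackets $[1;\kappa,K-1+\sum j_i\kappa_i]$. Use this for a large $K$ and for $K'=K^N-1$. The two exponents are coprime, so the claim follows by induction.

Next let $\Xi'\subseteq\Xi$, and let $a$, $b$ and $h_\zeta$ ($\zeta\in\Xi'$) be rational. For $J\subseteq\Xi'$ put
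$$
b_J=b+\sum_{\zeta\in J}h_\zeta,\qquad v_J=v_J(a)=\Big(a+\sum_{\zeta\in J}h_\zeta\zeta\Big)\Big/b_J.
$$
Then, provided that no factor vanishes,
\begin{equation}\label{cube}
\prod_{J}\big(b_J(v_J-\xi)\big)^{(-1)^{|J|}}=\big[a-b\xi;\,(h_\zeta(\zeta-\xi))_{\zeta\in\Xi'}\big].
\end{equation}
The right side is $1$ whenever $\xi\in\Xi'$.

\stp{Step 2}{Intervals that correct one residue.}
Fix $i$, and take $\Xi'=\Xi\setminus\{\xi_i\}$ and $N=2k-1$. For each bracket in the expression for $1+t$, take a large $b$ and put $a=1+b\xi_i$. Choose the $h_\zeta$ so that the $h_\zeta(\zeta-\xi_i)$ are $t,\kappa_2,\dots,\kappa_N$, with $t$ belonging to $\zeta_1$. For small $t>0$ and $\zeta_1\notin J$ we have $v_J<v_{J\cup\{\zeta_1\}}$. As $t\to0$, the intervals $(v_J,v_{J\cup\{\zeta_1\}})$ shrink to points just to the right of $\xi_i$. These points are distinct, because the subset sums are distinct and $b$ is large. Taking the numbers $b$ of very different sizes, we keep the points from different brackets apart.

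Give each interval the sign $(-1)^{|J|}$ times the exponent of its bracket. By \eqref{cube}, inserting all these intervals multiplies the $R_E(\xi_j)$ by a common factor, and $R_E(\xi_i)$ by the further factor $1+t$. For a given rational $t$ we can make all the $v_J$ odd. To do so, replace each $b$ by an arbitrarily close rational whose denominator is divisible by a high power of $2$.

\stp{Step 3}{Intervals that change no residue.}
Now take $\Xi'=\Xi$, and let the $h_\zeta$ be $1,2,4,\dots,2^{2k-1}$. Let $b$ be a positive multiple of $2^{2k}$, and let $a$ be a large odd multiple of $b$. The $v_J(a)$ are then large, distinct and odd. By \eqref{cube}, inserting the intervals $(v_J(a_1),v_J(a_2))$ with signs $(-1)^{|J|}$ changes none of the $R_E(\xi_j)$.

The $b_J$ are $b,b+1,\dots,b+2^{2k}-1$. Let $B$ be their least common multiple, and put $Q=\sum_J(-1)^{|J|}(B/b_J)^2$. Suppose that $b$ is divisible by a power of the prime $p$ that is at least $2^{2k}$. Then only the term $J=\emptyset$ is prime to $p$, and so $p\nmid Q$. In particular $Q$ is odd. We can therefore choose a second system $a',b',v'_J,B',Q'$ with $\gcd(Q,Q')=1$.

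\stp{Step 4}{A rational shape with equal residues.}
Consider the shapes whose right endpoints are exactly $\xi_1,\dots,\xi_k$. By partial fractions, the map from their $k-1$ positive left endpoints to their residues is a homeomorphism onto the set of positive $k$-tuples with sum $1$. Start with the shape whose residues are equal. Mark the limit points of Step 2, for all $i$, and the points $v_J(a)$ and $v'_J(a')$ of Step 3. We may assume that the marked points are distinct and are not endpoints.

Insert very short intervals around some of the marked points, so that those of sign $-1$ lie inside the shape and the others lie outside its closure. Restore the equality of the $k$ residues by a small change of the original left endpoints. Then move the positive endpoints other than the $\xi_i$ to very close odd rationals. The $k$ residues are now rational and as nearly equal as we wish. So Step 2, with a small rational $t>0$ for each $i$, makes them equal. Call the resulting shape $E$. Its positive endpoints are odd.

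\stp{Step 5}{All large sizes occur.}
Let $s_0$ be an odd common denominator of the endpoints of $E$ and of the $v_J(a)$ and $v'_J(a')$. Let $s$ be an odd multiple of $s_0$, and fix an integer $h\geq1$. For an integer $y$, insert in $sE$ the intervals
$$
\big(sv_J(a)+2yB/b_J,\ sv_J(a)+2(y+h)B/b_J\big)
$$
with signs $(-1)^{|J|}$. Do the same for the second system, with $y'$ and $1$ in place of $y$ and $h$. There is an $\epsilon>0$, independent of $h$, such that for large $s$ these insertions are possible whenever $|y|,|y'|\leq\epsilon s$. The endpoints are odd integers, and by Step 3 the residues at the $s\xi_i$ remain equal.

The new shape has size $n_s+hQy+Q'y'$. Here the integer $n_s$ is a quadratic polynomial in $s$ whose leading coefficient $c>0$ does not depend on $h$. For large $s$ we have $0<n_{s+2s_0}-n_s\leq5cs_0s$. Choose $h$ prime to $Q'$ with $h\epsilon>10cs_0$. For large $s$, every integer in $[0,5cs_0s]$ equals $hQy+Q'y'$ with $0\leq y'<h|Q|$ and $|y|\leq\epsilon s$. So every large size occurs.
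\end{proof}

\begin{lemma}\label{nonab}
If $(G,\alpha)$ has property $(D_m)$ and $S^r$ is a nonabelian minimal normal subgroup of $G$, with $S$ simple, then $|S|$ is bounded in terms of $m$.
\end{lemma}

\begin{proof}
Use the notation of type (P), and put $o=|\Out S|$. Fix $\phi_0\in\Omega_1$, and let $\phi'\in\Omega_2\times\dots\times\Omega_r$ have a conjugate of $\phi_0$ in every coordinate. Let $K$ be the stabilizer of $\phi'$ in $N_G(S_1)$. If $x\in\Omega_1$ is not $A$-conjugate to $\phi_0$, then the stabilizer of $(x,\phi')$ lies in $K$. Different $A$-orbits of such $x$ give different $G$-orbits.

Fix $\eta\in\Irr(C_K(S_1),\alpha)$ above $\phi'$. A character of $K$ above $x\otimes\eta$ induces irreducibly to $G$, with degree $|G:K|\,x(1)\eta(1)$ times a divisor of $o$. The $A$-orbits on $\Omega_1$ have length at most $o$. Hence $m\geq m(S,\alpha)/o^2-1$, and it suffices to show that $m(S,\alpha)/o^2\to\infty$ as $|S|\to\infty$.

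Let $S=\Alt(n)$. For trivial $\alpha$ we use Craven's theorem \cite{cra} that the largest multiplicity of a degree of $\Sym(n)$ tends to infinity. For nontrivial $\alpha$, a strict partition $\lambda$ with $l$ parts labels one or two characters of degree $2^{\lfloor(n-l-1)/2\rfloor}g_\lambda$, and different partitions label different characters \cite{hh}. So Lemma \ref{spin} applies.

Let $S$ be of Lie type, of untwisted rank $l$ over $\F_q$, so that $o=O(l\log q)$. With finitely many exceptions, $\Irr(S,\alpha)=\Irr(H|\nu)$, where $H$ is the simply connected group and $\nu\in\Irr(Z(H))$. If $l$ is bounded, then by Lusztig's theory $H$ has boundedly many degrees (Theorem 1.7 in \cite{ls}), each $O((|S|/q)^{1/2})$. So $m(S,\alpha)$ is at least a constant times $q$.

If $l$ is large, take a maximal torus $T$ of the following order:
\begin{itemize}
\item $(q^{l+1}-1)/(q-1)$ in type $A_l$;
\item $(q^{l+1}+1)/(q+1)$ in type ${}^2A_l$ with $l$ even;
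\item $(q^{l-1}+1)(q+1)$ in type $D_l$;
\item $q^l+1$ in the other classical types.
\end{itemize}
Its relative Weyl group has order at most $2l$. For a Zsigmondy prime not dividing $|Z(H)|$, this group acts fixed point freely on the corresponding Sylow subgroup of $T$. So at least half of the characters $\vartheta$ of $T$ above $\nu$ are in general position. The Deligne--Lusztig characters $\pm R_T(\vartheta)$ are then irreducible, lie above $\nu$, have equal degrees, and coincide only for conjugate $\vartheta$ (Chapter 7 in \cite{car}). Thus $m(S,\alpha)$ is at least a constant times $q^l/l^2$.
\end{proof}

\section{Large primes}

In this section we prove the following.

\begin{thm}\label{large}
For every $m$ there is a number $F\geq5$ such that every pair with property $(D_m)$ is $p$-nondegenerate for all primes $p>F$.
\end{thm}

We use Gajendragadkar's special characters \cite{gaj}. In a $p$-solvable group, the product of a $p$-special and a $p'$-special character is irreducible and determines its factors. A $p$-special character restricts irreducibly to a Sylow $p$-subgroup. Above an invariant $p$-special (or $p'$-special) character of a normal subgroup there is a character of the same kind. If the normal subgroup has $p'$-index, then all the characters above a $p'$-special one are $p'$-special.

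Let $p\geq5$ and write $\alpha=\alpha_p\alpha_{p'}$. Let $V$ be a normal $p$-subgroup of $G$ whose $\alpha$-characters are linear, and let $\phi\in\Irr(V,\alpha)$. Suppose that $V\leq D\leq G_\phi$ with $D$ $p$-solvable. Applying the facts above in $\hat G$, we find a $p$-special $\xi_\phi\in\Irr(D,\alpha_p)$ such that $\xi_\phi\psi$ is irreducible and lies above $\phi$, for every $p'$-special $\psi\in\Irr(D,\alpha_{p'})$. Such characters $\psi$ exist. We call $\phi$ {\it good} if its child is $p$-nondegenerate. Then $G_\phi$ is $p$-solvable, by Lemma \ref{sylow}.

\begin{lemma}\label{count}
(a) If $\phi$ is good and $V\leq D\unlhd G_\phi$, then $\xi_\phi(1)^2=|D:V|_p/t$ for some divisor $t$ of $|G_\phi:D|$.\\
(b) Let $V\leq D\unlhd K\leq G$. Let $\Delta$ be a set of good characters, no two $G$-conjugate, with $D\leq G_\phi\leq K$ for all $\phi\in\Delta$. Then at least $|\Delta|/\tau(|K:D|)^2$ characters above members of $\Delta$ have the same degree.
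\end{lemma}

\begin{proof}
(a) A Sylow $p$-subgroup $P$ of $G_\phi$ has only one character above $\phi$. So it permutes the characters of $P\cap D$ above $\phi$ transitively. Their number $t$ divides $|P:P\cap D|$, and their common degree is $\xi_\phi(1)$.

(b) Fix $\psi$. For each $\phi$, a character of $K$ above $\xi_\phi\psi$ induces irreducibly to $G$. Its induced degree is $|G:K|\,\xi_\phi(1)\psi(1)$ times a divisor of $|K:D|$. Now use (a).
\end{proof}

\begin{lemma}\label{linear}
Given $m$, the following holds for all large $p$. Let $(G,\alpha)$ be a pair with $G$ $p$-solvable, and let $V$ be a minimal normal $p$-subgroup of type (L). Assume that every nonzero vector of $U=\Irr(V)$ is good. Then more than $m$ members of $\Irr(G,\alpha)$ have the same degree. If $U$ is imprimitive, they can be chosen above nonzero vectors.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Put $C=C_G(V)$ and $X=G/C$. All estimates are uniform in $G$ as $p\to\infty$.

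\stp{Step 1}{If $U$ is primitive and $d\geq2$ in Lemma \ref{prim}, then the required characters exist above nonzero vectors.}

The groups $S_i$ in that lemma are $p'$-groups. By (S1) and (S2), $|X|$ divides $a(q-1)e\prod n_i!$, where
$$
e\leq\exp O(\log^2d),\qquad n_i\leq\min(p-1,d+2),\qquad\sum n_i\leq d+2\log_2d.
$$
So $\tau(|X|)\leq q^{o(1)}\exp O(d/\log d)$. Also $n!\leq((n+1)/2)^n$ for all $n$. Hence the number of nonzero orbits, divided by $\tau(|X|)^2$, is at least
$$
\Big(\frac{q}{\min(p/2,\,d+2)}\Big)^{d-1}q^{-o(1)}\exp(-O(d/\log d)).
$$
If $d+2\leq\sqrt p$, the first factor is at least $q^{(d-1)/2}$. Otherwise it is at least $(2q/p)^{d-1}$, while $q\leq(q/p)(d+2)^2$ and $d\to\infty$. In both cases the expression tends to infinity. Apply Lemma \ref{count}(b) with $D=C$ and $K=G$.

\stp{Step 2}{We may assume that $U=W_1\oplus\dots\oplus W_n$ and $X\leq\Gamma\mathrm L_1(q)\wr\Sym(n)$, where $|W_i|=q=p^a$ and $X$ induces a primitive group $Y$ on the summands. Moreover, $n\geq2$ if $U$ is imprimitive.}

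For primitive $U$ this follows from Step 1, with $n=1$. Let $B$ be a member of a system of imprimitivity, with stabilizer $K$. Induction to $G$ is injective on the characters of $K/B^\perp$ above nonzero vectors of $B$. It preserves irreducibility and multiplies degrees by a constant. Now choose such a member $W$ of least dimension, so that its stabilizer is primitive on it. By Step 1 we may assume that $d=1$ for $W$. Choose $K$ containing the stabilizer of $W$ as a maximal subgroup, let $B$ be the sum of the $K$-conjugates of $W$, and replace $G$ by $K/B^\perp$.

\stp{Step 3}{There is an absolute constant $c_0\geq2$ such that the lemma holds if $n>c_0\log q$ and $Y\not\geq\Alt(n)$.}

Here $|Y|=\exp o(n)$ by \cite{mar}. Looking at supports, we find at least $2^{n/2}$ orbits on nonzero vectors. With $N=a(q-1)$, the order of $X$ divides $N^nn!$, and
$$
\tau(N^n)\leq\tau(N)\,n^{O(\log q/\log\log q)}.
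$$
For a suitable $c_0$ this gives $\tau(|X|)^2\leq2^{n/4}$. Apply Lemma \ref{count}(b).

\stp{Step 4}{The lemma holds if $n\leq c_0\log q$.}

Let $L$ consist of the elements of $G$ that stabilize $W_1$ and $W_n$ and act $\F_q$-linearly on both. Then $|G:L|\leq n^2a^2$. Also $L$ contains the preimage $R$ of $X\cap(\F_q^\times)^n$, and $\tau(|G:R|)\leq\tau(a^nn!)=q^{o(1)}$. Take $0\neq u_0\in W_1$ if $n\geq2$, and $u_0=0$ if $n=1$. By Lemma \ref{sub}, it suffices to find $q^{1/2-o(1)}$ characters of $L$ of equal degree above vectors of $u_0+W_n$.

Put $L_0=L_{u_0}$. The $q-1$ vectors $u\neq u_0$ of $u_0+W_n$ have a common stabilizer $D$ in $L$, and $L_0/D$ is a cyclic $p'$-group. Fix a $p'$-special $\psi\in\Irr(D,\alpha_{p'})$, and let $h=|(L_0)_\psi:D|$. Above $\psi$ there are $h$ characters of $L_0$, all $p'$-special and of equal degree. Multiplying them by a character $\xi_{u_0}$ of $L_0$ and inducing, we get $h$ characters of $L$ of equal degree.

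On the other hand, each $\xi_u\psi$ induces irreducibly from $D$ to $L$. Two vectors $u$ give the same character only if they are conjugate under $(L_0)_\psi$. So we get at least $(q-1)/h$ characters. Since $D\unlhd G_u$ with index dividing $2a^2$, they have at most $\tau(2a^2)$ degrees, by Lemma \ref{count}(a). One of $h$ and $(q-1)/h$ is at least $\sqrt{q-1}$, and the step follows.

\stp{Step 5}{In the remaining case we may assume that $G=V\rtimes X$, with $X$ a $p'$-group.}

Now $n>c_0\log q$ and $Y\geq\Alt(n)$. As $G$ is $p$-solvable, we have $a<n<p$, and so $X$ is a $p'$-group. Fix a $p'$-special $\psi\in\Irr(C,\alpha_{p'})$, and let $(X_1,\gamma)$ be the child of $(G,\alpha_{p'})$ at $\psi$. Put $\Gamma=V\rtimes X_1$ and inflate $\gamma$ to $\Gamma$.

For $u\neq0$, the $\gamma$-characters of $\Gamma$ above $u$ correspond to $\Irr((X_1)_u,\gamma)$, and hence to the characters of $G_u$ above $\psi$. These are $p'$-special. Multiply them by a character $\xi_u$ of $G_u$, which has degree $|C:V|_p^{1/2}$, and induce to $G$. The results lie above the irreducible character $(\xi_u)_C\psi$, so they determine the $X_1$-orbit of $u$. We obtain an injection from the characters of $(\Gamma,\gamma)$ above nonzero vectors to those of $(G,\alpha)$, and it multiplies degrees by a constant.

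Suppose that $U=U_1\oplus U_2$ is reducible for $X_1$. Fix $0\neq u_1\in U_1$, with stabilizer $X_2$ in $X_1$, and an irreducible $X_2$-submodule $U_3\leq U_2$. The characters of $(\Irr(U_3)\rtimes X_2,\gamma)$ correspond, with proportional degrees, to the characters of $\Gamma$ above $u_1+U_3$. So we are done by induction. If $X_1<X$ is irreducible, then it is imprimitive, and induction applies to $\Gamma$. If $X_1=X$, we replace $G$ by $\Gamma$.

\stp{Step 6}{Conclusion.}

Take $0\neq u\in W_n$. We show that the child $(X_u,\gamma)$ does not have $(D_m)$, using the following remark.

\smallskip
$(*)$ Let $k\geq7$, and let $I$ be a finite $\Alt(k)$-module whose composition factors occur in natural permutation modules $\F_\ell^k$. Then $H^1(\Alt(k-1),I)=0$.
\smallskip

Indeed, each nontrivial composition factor restricts to a direct summand of $\F_\ell^{k-1}$, and $H^1(\Alt(k-1),\F_\ell^{k-1})=\operatorname{Hom}(\Alt(k-2),\F_\ell)=0$.

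Since $\Gamma\mathrm L_1(q)$ is solvable, $X_u$ induces at least $\Alt(n-1)$ on the summands. Put $T=X_u\cap(\F_q^\times)^n$, $H=X_u/T\leq C_a\wr\Sym(n)$ and $B=H\cap C_a^n$. By $(*)$ for $C_a^n/B$, the group $H$ contains a $C_a^n$-conjugate of the standard $\Alt(n-2)$. After a change of coordinates it contains the standard one, which acts on $T$ and $B$ by permuting coordinates.

A quotient of $\Irr(T)$ acts regularly on $\Irr(T,\gamma)$, compatibly with $H$. So by $(*)$ some $\phi\in\Irr(T,\gamma)$ is fixed by $\Alt(n-3)$. The child at $\phi$ has group $H_\phi$. Repeat the argument with its abelian normal subgroup $B_\phi$. We reach a pair whose group lies between $\Alt(n-4)$ and $\Sym(n)$. This group has a minimal normal subgroup $\Alt(n')$ with $n'\geq n-4$. As $n\to\infty$ with $p$, Lemma \ref{nonab} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $F$ be large in terms of $m$. Let $(G,\alpha)$ be a counterexample of least order, failing at the prime $p>F$, and let $M$ be minimal normal. All the children satisfy the theorem. By \eqref{weight} and Lemma \ref{sylow}(a), the pair is nondegenerate at every prime greater than $F$ that does not divide $|M|$. So $p$ divides $|M|$, and $M$ is a $p$-group by Lemma \ref{nonab}. Type (T) is excluded by Lemma \ref{sylow}(b). In type (L) the child at $0$ shows that $G$ is $p$-solvable, and Lemma \ref{linear} gives a contradiction.

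Thus $M$ has type (P). Since $S$ fixes no point of $\Omega_1$, its order is divisible by $p$. By Lemma \ref{sylow}(c), $p$ is the largest prime divisor of $|S|$. Define $\phi'$ and $K$ as in the proof of Lemma \ref{nonab}, and let $D$ be the kernel of $K$ on $\Omega_1$. Lemma \ref{count}(b), applied to the points $(x,\phi')$, shows that $A$ has at most $1+m\tau(|A|)^2$ orbits on $\Omega_1$. Hence
\begin{equation}\label{small}
|\Omega_1|\leq2m\,|A|\,\tau(|A|)^2.
\end{equation}

If $S=\Alt(n)$, then $p\leq n<2p$ and $|\Omega_1|\geq(n/2)^{n-2}$. The right side of \eqref{small} is at most $(n/e)^n\exp o(n)$, a contradiction. The groups in (S2) also violate \eqref{small}. So $S$ is of Lie type, of untwisted rank $l$ over $\F_{p^h}$, say. Let $U_1$ be the module underlying $\Omega_1$. Then \eqref{small} gives $\dim_{\F_p}U_1=O(hl^2)$. By Zsigmondy's theorem, $|S|$ has at least a constant times $l$ prime divisors. So $l=O(p/\log p)$.

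Inside long root subgroups of type $A_1$ we find $k\geq cl$ conjugate, pairwise commuting subgroups of $S$ isomorphic to $\SL_2(p)$ or $\PSL_2(p)$, where $c>0$ is absolute. None of them fixes a point of $\Omega_1$, because the point stabilizers are $p$-solvable. The only irreducible $\SL_2(p)$-module in characteristic $p$ with nonzero $H^1$ has dimension $p-2$. Hence some absolutely irreducible $S$-constituent $L$ of $U_1$ has a composition factor of this dimension for one of the $k$ subgroups, and so for all of them. As the subgroups commute,
$$
d:=\dim L\geq k(p-2)\geq c'l^2\log p
$$
for an absolute $c'>0$.

Let the field of definition of $L$ have degree $h/t$ over $\F_p$, where $t$ is rational. Then $\dim U_1\geq dh/t$, and so $d/t=O(l^2)$. This is false for $t\leq4$. Steinberg's tensor product theorem gives $d\geq(l+1)^t$ (Proposition 5.4.6 and Remark 5.4.7 in \cite{kl}). So for $t>4$ we have $d/t\geq l^2\sqrt d/\log_2d$. Since $d\geq p-2$, this is the final contradiction.
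\end{proof}

\section{The weights of the orbits}

We now fix $m$, and allow all constants to depend on it. Only finitely many simple groups have all their prime divisors at most $F$. So, by Theorem \ref{large} and Lemma \ref{sylow}(c), the nonabelian composition factors of a pair with $(D_m)$ have bounded order. The same is then true for all sections of its group. By the theorem of Gluck, Seress and Shalev \cite{gss}, the primitive permutation groups among these sections have bases of size at most a constant $b$. In particular, those of degree $n$ have order at most $n^b$.

Let $Y$ be such a section, acting faithfully and transitively on $r$ points. Take a maximal chain of blocks, of sizes $1=r_0<r_1<\dots<r_t=r$. It gives primitive groups $Y_j$ of degrees $n_j=r_j/r_{j-1}$, and $|Y|$ divides $\prod|Y_j|^{r/r_j}$. Write $n_{>y}$ for the part of an integer $n$ made of primes greater than $y$. As $r_j\geq2^{j-1}n_j$, there is a constant $c$ such that
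\begin{equation}\label{perm}
|Y|\leq c^r,\qquad|Y|_{>y}\leq\exp(2br\log y/y)\quad\text{for }y\geq3.
\end{equation}

\begin{lemma}\label{product}
Let $\Delta$ be a probability space whose points have measure at least $\eta>0$, and let $A$ be an intransitive group of measure preserving permutations of $\Delta$. For $Y$ as above, every orbit of $A\wr Y$ on $\Delta^r$ has measure at most $\rho^r$, where $\rho<1$ depends only on $\eta$ and $m$.
\end{lemma}

\begin{proof}
Record the set of coordinates that lie in one fixed $A$-orbit. This is a random subset, which contains each point independently with a probability in $[\eta,1-\eta]$. Let $w_j$ be the largest measure of an orbit of the stabilizer of the $j$th block on the subsets of that block. We must bound $w_t$. The subsets in an orbit have equal size, so $w_j\leq1-\eta$ and $w_j=O(r_j^{-1/2})$. Choose $R\geq2$ so that $w_j\leq c^{-2}$ whenever $r_j\geq R$.

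If $r<R$, then $w_t\leq(1-\eta)^{r/R}$. Otherwise take the least $j$ with $r_j\geq R$, and put $n=n_j$. Then
$$
w_j\leq\min\big(1-\eta,\ n^b(1-\eta)^n\big)\leq\rho_1^n
$$
for a constant $\rho_1<1$. Applying \eqref{perm} to the action on the $r/r_j$ blocks, we get
$$
w_t\leq(cw_j)^{r/r_j}\leq w_j^{r/(2r_j)}\leq\rho_1^{r/(2R)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{cone}
There are constants $\kappa$ and $y$ with the following property. Let $(G,\alpha)$ have $(D_m)$, and let $M$ be a minimal normal subgroup not of type (T). Then $|M|_{>y}=1$, and every $\phi\in\Irr(M,\alpha)$ satisfies
$$
|M|\leq w_G(\phi)^{-\kappa}\qquad\text{and}\qquad|G:G_\phi|_{>y}\leq w_G(\phi)^{-1/2}.
$$
\end{lemma}

\begin{proof}
By Theorem \ref{large}, the prime divisors of $|M|$ are at most $F$, since a minimal normal $p$-subgroup with $p>F$ has type (T). We first find $\kappa$. It is then enough to show, for a given $\epsilon>0$, that $|X|_{>y}\leq|M|^\epsilon$ when $y$ is large.

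\medskip\noindent{\bf Case 1:} $M$ has type (P).

Here $|A|$, $|\Omega_1|$ and $|M|^{1/r}$ are bounded. The weight $w_G(\phi)$ is the measure of an orbit for a product measure on $\Omega$. So both statements follow from Lemma \ref{product} and \eqref{perm}.

\medskip\noindent{\bf Case 2:} $M$ has type (L).

Let $\ell\leq F$ be the characteristic of $U$. Write $U=W^r$ with $X\leq A\wr Y$, where $A$ is the primitive linear group induced on $W$. Take $Z$, $a$ and $d$ as in Lemma \ref{prim}. Then $|A:Z|$ divides $ae$ for some $e\leq\exp O(\log^2d)$. Put $T=X\cap Z^r$, so that $|X|$ divides $|Y|\,|A:Z|^r\,|T|$. Let $F_1=F+10b$.

\begin{claim}
If $p>F_1$ is a prime not dividing $|A:Z|$, then $|T|_p\leq|Z|_p^{br/p}$.
\end{claim}

By Theorem \ref{large} for the children, $(G_u,\alpha)$ is $p$-nondegenerate for every $u\in U$. Note also that if $Q\unlhd Q'$ have cyclic quotient and each has only one irreducible $\alpha$-character, then $Q=Q'$. This is because the character of $Q$ has $|Q':Q|$ extensions.

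The chain of blocks for $Y$ gives a chain of subspaces from $W$ to $U$. Call such a subspace $B$ {\it free} if, for every nonzero $u\in B$, the $p$-elements of $G_u$ act trivially on $B$. Every $p$-subgroup stabilizing a free subspace induces a fixed point free, and hence cyclic, group on it. The space $W$ is free, since $p\nmid|A:Z|$. Suppose that $U$ is free, and let $P$ be a Sylow $p$-subgroup of $G$. Then $P\cap C$ is a Sylow subgroup of $G_u$ for $u\neq0$, and $P/(P\cap C)$ is cyclic. So $P\leq C$ and $|T|_p=1$.

Otherwise let $B=B_1\oplus\dots\oplus B_n$ be the first member of the chain that is not free, where the $B_i$ are conjugates of the preceding one. Let $K$ be its stabilizer, and let $K_0$ be the kernel of the primitive action of $K$ on the summands. Fix a Sylow $p$-subgroup of $K_0$, and let $P_I$ be its kernel on $\bigoplus_{i\in I}B_i$.

Suppose that $0<|I|<p$ and that the pointwise stabilizer of $I$ in $K/K_0$ is a $p'$-group. Let $u\in B$ have support $I$. A $p$-element of $G_u$ fixes $I$ pointwise. It therefore lies in $K_0$ and acts trivially on the $B_i$ with $i\in I$. So $P_I$ is a Sylow subgroup of $G_u$. If $|I|<p-1$, the same applies to every $I\cup\{j\}$. As $P_I/P_{I\cup\{j\}}$ is cyclic, it is trivial. Hence $P_I$ acts trivially on $B$.

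If $p\nmid|K:K_0|$, this applies to all the sets $I=\{i\}$ and shows that $B$ is free. So $p$ divides $|K:K_0|$, and $n\geq p$. Take for $I$ a base of size at most $b$. Then the Sylow $p$-subgroup of $T$ induces on $B$ a subgroup of a product of $b$ cyclic groups, each of order dividing $|Z|_p$. Since $B$ has at most $r/p$ conjugates, the claim follows.

\smallskip
Let $z$ be the product of $|A:Z|$ and of the numbers $|Z|_p$ for the primes $p$ not covered by the claim. We show that $z=|W|^{o(1)}$ as $|W|=\ell^{ad}\to\infty$. As $z\leq ae\ell^a$, we may assume that $d$ is bounded. Then each of these primes $p$ is bounded or divides $a$. If $p$ divides $\ell^a-1$ and $k$ is the order of $\ell$ modulo $p$, then $(\ell^a-1)_p\leq(\ell^{2k}-1)_p\,a_p$. So the bounded primes contribute $O(a)$. If $p\mid a$, then $kp\mid a$ and $k<p$, and hence $k<\sqrt a$. So these primes contribute at most $a\,\ell^{2\tau(a)\sqrt a}=\ell^{o(a)}$, as required.

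By the claim and \eqref{perm}, we have $|X|\leq(cz|W|^{1/10})^r$. If $|W|$ exceeds a suitable constant, this is at most $|U|^{1/2}$, and so $w_G(\phi)\leq|M|^{-1/2}$. For smaller $W$ we use Lemma \ref{product}. This gives $\kappa$. Finally, for $y\geq F_1$,
$$
|X|_{>y}\leq|Y|_{>y}\,\big(z_{>y}\,|W|^{b/y}\big)^r.
$$
We have $z\leq|W|^{\epsilon/3}$ unless $|W|$ is bounded in terms of $\epsilon$, and in that case $z_{>y}=1$ for large $y$. So \eqref{perm} gives $|X|_{>y}\leq|M|^\epsilon$ for large $y$.
\end{proof}

\section{Pairs that satisfy property $(D_m)$}

Factors $\PSL_3(2)$ can disappear when we pass to a child of type (T). We control them by means of a Sylow $7$-subgroup.

\begin{lemma}\label{seven}
Let $(G,\alpha)$ be any pair such that all the nonabelian composition factors of $G$ are isomorphic to $\PSL_3(2)$. Then their number is bounded in terms of $\delta=\delta_7(G,\alpha)$.
\end{lemma}

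\begin{proof}
We use induction on the integer $1/\delta$. We may always replace $\alpha$ by its $7$-part. Let $M$ be minimal normal. If $7\nmid|M|$, we pass to $G/M$. If $M$ is a $7$-group of type (T), we pass to the child. Neither step changes $\delta$ or the number of factors. So we may assume that $7$ divides $|M|$ and that $M$ has type (L) or (P).

Let $P$ be a Sylow $7$-subgroup, and put $Q=P\cap M$. Take $\phi\in\Irr(Q,\alpha)$ under a character of $P$ of weight $\delta$, and put $w=w_P(\phi)\geq\delta$. The group $C=C_G(M)$ fixes $\phi$, and $P_\phi$ is a Sylow subgroup of $CP_\phi$. So the pair $(CP_\phi/Q,\alpha_\phi)$ has $\delta_7\geq\delta/w$, and it has the same nonabelian composition factors as $C$. It therefore suffices to show that $w<1$ and that $|M|$ is bounded in terms of $\delta$.

The set $\Irr(Q,\alpha)$ consists of linear characters. It is a product of $r$ sets of $7$-power size, which $P$ permutes. In type (L) these are the conjugates of a primitive component $W$. In type (P) they are the $\Omega_i$ if $M$ is abelian, and the $\Irr(P\cap S_i,\alpha)$ otherwise. The subgroup of $P$ stabilizing every factor has index at most $7^{r/6}$, and it is intransitive on every factor. (If $M$ is nonabelian, it has a unique linear $\alpha$-character, and this gives a fixed point.) Hence $w\leq7^{-5r/6}$, so $w<1$ and $r$ is bounded. In type (P) this bounds $|M|$. In type (L), Lemma \ref{prim} gives $|A|_7\leq|A:Z|=|W|^{o(1)}$. Then $\delta\leq w\leq(2|A|_7/|W|)^r$ bounds $|W|$ as well.
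\end{proof}

\begin{proof}[Proof of Theorem A and Theorem \ref{chief}]
Let $(G,\alpha)$ have $(D_m)$, and take $\kappa$ and $y$ from Lemma \ref{cone}.

\stp{Step 1}{Part (2) holds.}

Let $\Lambda$ be the set of numbers $w\in(0,1]$ of the form $w=uv/d$, where $u$, $v$, $d$ are positive integers with
$$
(ud)_{>y}=1,\qquad d\leq w^{-\kappa},\qquad v\leq w^{-1/2}.
$$
This set contains $1$ and is closed under products. By Lemma \ref{cone}, \eqref{weight} and induction, it contains every weight of every pair with $(D_m)$. At most $2^{j/2}(\kappa j+1)^{2y}$ of its members are at least $2^{-j}$. Hence
$$
\sum_{w\in\Lambda}w<\infty.
$$
For each $k$, choose $\epsilon(k)>0$ so that the members of $\Lambda$ below $\epsilon(k)$ have sum less than $1/k$. Then a list of members of $\Lambda$ with sum $1$, in which no value occurs more than $k$ times, has a term that is at least $\epsilon(k)$. In particular some $\chi$ has $w(\chi)\geq\epsilon$, where $\epsilon=\epsilon(m)$.

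\stp{Step 2}{Theorem \ref{chief} and part (1) hold.}

Let $k$ be the number of members of $\Lambda$ that are at least $\epsilon$. Let $M$ be minimal normal and not of type (T). By Step 1, every child has a character with one of these $k$ weights. So by \eqref{weight}, at most $mk$ orbits on $\Irr(M,\alpha)$ have any given weight. Hence some orbit has weight at least $\epsilon(mk)$, and $|M|\leq\epsilon(mk)^{-\kappa}$. This proves Theorem \ref{chief}. As $w_G(\phi)$ is an integer divided by $|M|$, part (1) follows from \eqref{weight} by induction.

\stp{Step 3}{Part (3) holds.}

Take $\chi$ with $w(\chi)\geq\epsilon$. Choose a minimal normal subgroup $M$ and a character $\phi$ of $M$ under $\chi$, and pass to the child and to $\chi'$. Continue until the group is trivial. By Lemma \ref{cone}, the product of the orders $|M|$ over the steps not of type (T) is at most $\epsilon^{-\kappa}$.

Let $\sigma(G)$ be the product of the orders of the nonabelian composition factors other than $\PSL_3(2)$. A step of type (T) changes neither $\sigma$ nor $\delta_7$. At any other step we have $|G:G_\phi|\leq|M|$, and so
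$$
\sigma(G)\leq|M|!\,|M|\,\sigma(G_\phi/M),\qquad\delta_7(G,\alpha)\geq|M|^{-4}\,\delta_7(G_\phi/M,\alpha_\phi).
$$
For the second inequality, note that in going from the Sylow subgroup of the child to that of $G$, the largest degree falls by a factor of at most $|M|$, while the order grows by a factor of at most $|M|^2$. Thus $\sigma(G)$ is bounded and $\delta_7(G,\alpha)\geq\epsilon^{4\kappa}$.

Fix a chief series of $G$, and let $H$ be the intersection of the centralizers of the factors that contribute to $\sigma(G)$. Then $|G:H|$ is bounded, all the nonabelian composition factors of $H$ are $\PSL_3(2)$, and $\delta_7(H,\alpha)\geq\delta_7(G,\alpha)/|G:H|$. By Lemma \ref{seven}, the product of the orders of all the nonabelian composition factors of $G$ is bounded. The quotient of $G$ by its solvable radical acts faithfully on its socle, and so it has bounded order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
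By Fong's reductions (Theorems 9.14 and 10.20 in \cite{nav}), the degrees in $B$ are proportional to those of a pair $(G,\alpha)$ in which $G$ is $p$-solvable, $O_{p'}(G)=1$, $\alpha$ has $p'$-order, and a Sylow $p$-subgroup is isomorphic to the defect group. Put $R=O_p(G)$. Then $\alpha$ is inflated from $G/R$ and $\Phi(G)\leq R$. So $(G/\Phi(G),\alpha)$ has $(D_m)$.

The group $R/\Phi(G)$ is a direct product of minimal normal subgroups $V_1,\dots,V_k$ of $G/\Phi(G)$, and $G/R$ acts faithfully on it. Each $V_i$ has type (L), so $|V_i|\leq f(m)$ by Theorem \ref{chief}. Every orbit on $\Irr(R/\Phi(G))$ has weight at most
$$
\prod_i(1-1/|V_i|)\leq(1-1/f(m))^k.
$$
By part (2) of Theorem A and \eqref{weight}, $k$ is bounded. Hence so is $|G:R|$. Now Lemma \ref{sub} bounds the multiplicities of the ordinary degrees of $R$. By the theorem of Jaikin-Zapirain \cite{jai} (see also \cite{mor}), this bounds $|R|$, and therefore $|G|$.
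\end{proof}

\end{document}
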